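\documentclass[12pt,a4paper,reqno]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\begin{document}

\title[On a problem of Baker]{On a problem of Baker about small prime solutions of diagonal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1,\dots,a_s$ be pairwise coprime nonzero integers and $A=\max|a_j|$. Suppose that $s>2\min\{2^k,k(k+1)\}$ and that $b$ satisfies the usual congruence condition. We prove that
$$a_1p_1^k+\cdots+a_sp_s^k=b$$
is soluble in primes for $b\gg A^2$ if the $a_j$ are positive, and with $|a_j|p_j^k\ll |b|+A^2$ if they have both signs. The exponent $2$ is best possible, so this solves Baker's problem for these equations. For $k\ge2$ and half as many variables we obtain the exponent $2k+1+\varepsilon$, which is $5+\varepsilon$ for five squares of primes. All results are unconditional.
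\end{abstract}
\maketitle

\section{Introduction}
Let $a_1,\dots,a_s$ be nonzero integers and $A=\max|a_j|$. In 1967, Baker \cite{Baker} was led to ask how small, in terms of the coefficients, a prime solution of a linear equation can be taken. The question has since been studied for the general diagonal equation
\begin{equation}\label{eq1-1}
a_1p_1^k+\cdots+a_sp_s^k=b
\end{equation}
(see e.g. M.-C. Liu \cite{MCLiu}). For positive coefficients it is the Frobenius problem with the variables restricted to $k$-th powers of primes.

For a prime $p$ with $p^t\,\|\,k$, put $\gamma=t+2$ if $p=2$ and $t>0$, and $\gamma=t+1$ otherwise. Let $K=\prod_{(p-1)\mid k}p^{\gamma}$. Following Choi and J. Liu \cite{CL1} and most later writers, we assume that
\begin{equation}\label{eq1-2}
(a_i,a_j)=1\quad(i\ne j)\qquad\text{and}\qquad b\equiv a_1+\cdots+a_s \pmod K.
\end{equation}
The congruence is necessary for a solution in primes exceeding $k+1$. Call an exponent $E$ \emph{admissible} for $(k,s)$ if there is a constant $C=C(k,s,E)$ for which Eq.~\eqref{eq1-2} implies the following.
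\begin{enumerate}
\item[(i)] If all $a_j$ are positive and $b\ge CA^E$, then Eq.~\eqref{eq1-1} is soluble in primes.
\item[(ii)] If the $a_j$ are not all of the same sign, then Eq.~\eqref{eq1-1} has a prime solution with $\max|a_j|p_j^k\le C(|b|+A^E)$.
\end{enumerate}
In these terms the question reads as follows.

\begin{problem}[Baker's problem]\label{problem1}
Determine the infimum of the exponents admissible for $(k,s)$.
\end{problem}

M.-C. Liu and Tsang \cite{LT1,LT2} showed that admissible exponents exist for $(k,s)=(1,3)$ and $(2,5)$. For $(1,3)$, numerical values under various coprimality conditions are given in \cite{CT,CK2}, and Choi, Liu and Tsang \cite{CLT} derived $5+\varepsilon$ from the generalized Riemann hypothesis. For five squares, Choi and J. Liu \cite{CL1,CL2} obtained $41+\varepsilon$ and then $26+\varepsilon$. Choi and Kumchev \cite{CK1} reached $17+\varepsilon$, and the sieve methods of Harman and Kumchev \cite{HK1,HK2} lower this a little further. In these last works a saving $P^{-\sigma}$ in a Weyl sum of length $P$ leads at best to the exponent $1+2/\sigma$. This is $43/3$ for the value $\sigma=3/20$ of \cite{HK2}, and would still be $9$ for Weyl's value $\sigma=1/4$. For nine cubes, Z. Liu \cite{ZLiu} obtained $43+\varepsilon$, which Zhao \cite{Zhao} reduced to $7+\varepsilon$. Higher degrees were considered by Yang and Hu, whose exponent for $s=2^k+1$ grows exponentially with $k$. We know of no pair $(k,s)$ for which Problem~\ref{problem1} had been solved.

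We solve it in every degree, provided that there are enough variables. Throughout the paper,
$$m=\min\{2^k,\ k(k+1)\}.$$

\begin{theorem}\label{thm1}
Let $k\ge1$ and $s\ge 2m+1$. Then the exponent $2$ is admissible for $(k,s)$. For every $E<2$, both \emph{(i)} and \emph{(ii)} fail.
\end{theorem}

No factor $A^\varepsilon$ or $\log A$ is lost here. The worst case for prime powers thus has the same order of magnitude as the worst case for nonnegative integers. Theorem~\ref{thm1} applies to five primes, nine squares and seventeen cubes, and to Hua's number of variables $s=2^k+1$ for all $k\ge7$. For fewer variables we prove the following bounds, which we do not claim to be sharp.

\begin{theorem}\label{thm2}
Let $k\ge2$. If $s\ge m+1$, then $2k+1+\varepsilon$ is admissible for every $\varepsilon>0$. If $s\ge m+2$, then $2+\lfloor m/(s-m)\rfloor$ is admissible as well.
\end{theorem}

The proofs use the Hardy--Littlewood method. On the minor arcs it is customary to separate the exponential sums by H\"older's inequality, which loses a factor as large as $A$. We keep the sums together, since dilations by coprime integers are decoupled by the Chinese remainder theorem and the Loomis--Whitney inequality \cite{LW}. For a product of two geometric series, an $L^1$ estimate of this kind was proved by Ding, Zhai and Zhao \cite[Lemma 2]{DZZ}, who also combine it with a pointwise bound on the minor arcs. For $s=m+1$ we need in addition to take differences along progressions whose modulus is built from the coefficients. Such differencing goes back to Davenport's $p$-adic method, which Zhao \cite{Zhao} applied to nine cubes. In that case Theorem~\ref{thm2} recovers his exponent.

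Both theorems come from a weighted count. Let $N\ge2$ and let $z_1,\dots,z_s$ be real numbers such that
\begin{equation}\label{eq1-3}
z_1+\cdots+z_s=b,\qquad z_j/a_j>0,\qquad N\le|z_j|\le 2sN.
\end{equation}
Put $P_j=\frac23(z_j/a_j)^{1/k}$ and
$$R=\sum_{\substack{a_1p_1^k+\cdots+a_sp_s^k=b\\ P_j<p_j\le2P_j}}(\log p_1)\cdots(\log p_s).$$
We work in one of the following two ranges.
\begin{enumerate}
\item[(I)] $s\ge\max\{5,m+2\}$ and $N\ge A^{r+1}$, where $r=\lfloor m/(s-m)\rfloor+1$.
\item[(II)] $k\ge2$, $s\ge m+1$ and $N\ge A^{2k+1+\eta}$, where $\eta>0$ is fixed.
\end{enumerate}

\begin{theorem}\label{thm3}
Assume Eqs.~\eqref{eq1-2} and \eqref{eq1-3}. Then, uniformly in either range,
$$R\sim\mathfrak S\,\mathfrak J\qquad\text{as } N/A^2\to\infty,$$
where the singular series $\mathfrak S$ and the singular integral $\mathfrak J$, defined in Eqs.~\eqref{eq2-3} and \eqref{eq2-4}, are positive.
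\end{theorem}

We single out the classical case of five squares.

\begin{corollary}\label{cor1}
Let $a_1,\dots,a_5$ be pairwise coprime nonzero integers and $b\equiv a_1+\cdots+a_5\pmod{24}$. Then $a_1p_1^2+\cdots+a_5p_5^2=b$ is soluble in primes for $b\gg_\varepsilon A^{5+\varepsilon}$ if the $a_j$ are positive, and with $|a_j|p_j^2\ll_\varepsilon|b|+A^{5+\varepsilon}$ if they have both signs.
\end{corollary}

When all $|a_j|$ have order $A$, the exponent $5$ marks the square-root barrier: for $N=A^5$ the singular integral has order $(P_1\cdots P_5)^{1/2}$.

\section{Plan of the proof: setting up the circle method}
Until the end of Section 4 we assume the hypotheses of Theorem~\ref{thm3}, with $N/A^2$ sufficiently large. In particular $s\ge5$. Implied constants may depend on $k$, $s$, $\eta$ and on fixed exponents such as $\varepsilon$, $B$ and $u$, but never on $b$ or the $a_j$. Some of them are ineffective. We write $e(t)=e^{2\pi it}$, and $\tau(q)$ and $\omega(q)$ for the numbers of divisors and of distinct prime factors of $q$. Set $L=\log N$ and $\mathbf P=P_1\cdots P_s$. By Eq.~\eqref{eq1-3},
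\begin{equation}\label{eq2-1}
|a_j|P_j^k\asymp N\qquad\text{and}\qquad N^{1/(2k)}\ll P_j\ll N^{1/k}.
\end{equation}
For $P\ge2$, let
$$S(\theta;P)=\sum_{P<p\le2P}(\log p)e(\theta p^k)\qquad\text{and}\qquad v(\beta;P)=\int_P^{2P}e(\beta y^k)\,dy,$$
so that $v(\beta;P)\ll P(1+P^k|\beta|)^{-1}$. We put
$$F(\alpha)=\prod_{j=1}^sS(a_j\alpha;P_j)\qquad\text{and}\qquad x_j(\alpha)=\frac{|S(a_j\alpha;P_j)|}{P_j}\ll1.$$

Take
$$\delta=\frac1{30k}\qquad\text{and}\qquad Q=\min\left\{N^\delta,\ (N/A^2)^{1/2}\right\}.$$
Note that $Q=N^\delta$ in range (II). The major arcs are
$$\mathfrak M=\bigcup_{q\le Q}\ \bigcup_{\substack{1\le h\le q\\(h,q)=1}}\left\{\alpha\in\mathbb R/\mathbb Z:\left|\alpha-\frac hq\right|\le\frac QN\right\}.$$
They do not overlap because $2Q^3<N$. Let $\mathfrak m$ be the complement of $\mathfrak M$ in $\mathbb R/\mathbb Z$. Then
\begin{equation}\label{eq2-2}
R=\int_{\mathfrak M}F(\alpha)e(-b\alpha)\,d\alpha+\int_{\mathfrak m}F(\alpha)e(-b\alpha)\,d\alpha.
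\end{equation}

For a character $\chi$ modulo $q$, let
$$C(\chi,h)=\sum_{x\bmod q}\overline\chi(x)e(hx^k/q),$$
and write $C(q,h)$ when $\chi$ is principal. Define
\begin{equation}\label{eq2-3}
\mathfrak S=\sum_{q=1}^\infty\mathcal A(q),\qquad
\mathcal A(q)=\frac1{\varphi(q)^s}\sum_{\substack{1\le h\le q\\(h,q)=1}}e\left(-\frac{bh}q\right)\prod_{j=1}^sC(q,a_jh),
\end{equation}
and
\begin{equation}\label{eq2-4}
\mathfrak J=\int_{-\infty}^{\infty}e(-b\beta)\prod_{j=1}^sv(a_j\beta;P_j)\,d\beta.
\end{equation}

The second integral in Eq.~\eqref{eq2-2} is bounded in Section 3, which contains the main part of the argument. The first is evaluated in Section 4 along familiar lines. The theorems and the corollary are deduced in Section 5.

\section{Bounds for the minor arcs}
Our goal here is the following estimate.

\begin{proposition}\label{prop1}
There is a constant $\kappa>0$, depending only on $k$, $s$ and $\eta$, such that
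$$\int_{\mathfrak m}|F(\alpha)|\,d\alpha\ll\mathbf PN^{-1}Q^{-\kappa}.$$
\end{proposition}

The proof requires five lemmas. The first two collect essentially known facts about a single sum $S(\theta)=S(\theta;P)$. For a primitive character $\chi$, put
$$W(\beta,\chi)=\sum_{P<p\le2P}(\log p)\chi(p)e(\beta p^k)-\delta_\chi v(\beta;P),$$
where $\delta_\chi=1$ for the character modulo $1$ and $\delta_\chi=0$ otherwise. If $q\le P$, then the primes $p>P$ are coprime to $q$. Hence, for every integer $h$,
\begin{equation}\label{eq3-1}
S\left(\frac hq+\beta\right)=\frac{C(q,h)}{\varphi(q)}v(\beta;P)+\frac1{\varphi(q)}\sum_{\chi\bmod q}C(\chi,h)W(\beta,\chi^*),
\end{equation}
where $\chi^*$ is the primitive character inducing $\chi$.

\begin{lemma}\label{lem1}
For every character $\chi$ modulo $q$ and every integer $h$,
\begin{equation}\label{eq3-2}
|C(\chi,h)|\le2k^{\omega(q)}q^{1/2}(q,h)^{1/2}.
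\end{equation}
For fixed $\varepsilon,B>0$ and $|\beta|\le P^{1/10-k}$,
\begin{equation}\label{eq3-3}
\sum_{d\le P^{1/10}}d^{-\varepsilon}\sideset{}{^*}\sum_{\chi\bmod d}|W(\beta,\chi)|\ll\frac{P}{(\log P)^{B}(1+P^k|\beta|)^{1/3}},
\end{equation}
where the star restricts the sum to primitive characters.
\end{lemma}

\begin{proof}
The congruence $x^k\equiv1\pmod q$ has at most $2k^{\omega(q)}$ solutions, so
$$\sum_{h\bmod q}|C(\chi,h)|^2\le2k^{\omega(q)}q\varphi(q).$$
We have $|C(\chi,hy^k)|=|C(\chi,h)|$ for $(y,q)=1$. The numbers $hy^k$ occupy at least $\varphi(q')/(2k^{\omega(q)})$ classes modulo $q$, where $q'=q/(q,h)$. As $\varphi(q)\le(q,h)\varphi(q')$, Eq.~\eqref{eq3-2} follows.

Let $T=1+P^k|\beta|$. Choi and Kumchev \cite[Lemma 4.1]{CK2} proved that for $Y\ge1$ and $|\beta|\le P^{1-k}$,
$$\sum_{d\le Y}\ \sideset{}{^*}\sum_{\chi\bmod d}\bigg|\sum_{P<p\le2P}(\log p)\chi(p)e(\beta p^k)\bigg|\ll\frac{P+Y^2TP^{11/20}}{T^{1/2}}(\log P)^{c}$$
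with an absolute constant $c$. For $Y=P^{1/10}$ and $T\le2P^{1/10}$ the right side is $O(PT^{-1/2}(\log P)^c)$, and so is $v(\beta;P)$. Put $B'=(B+c)\max\{6,1/\varepsilon\}$. This bound proves Eq.~\eqref{eq3-3} if $T>(\log P)^{B'}$, and in any case it disposes of the terms with $d>(\log P)^{B'}$. For $d,T\le(\log P)^{B'}$, the Siegel--Walfisz theorem and partial summation give $W(\beta,\chi)\ll TP\exp(-c'\sqrt{\log P})$ with $c'>0$, which suffices.
\end{proof}

For $Y\ge1$, let $\mathfrak N(Y;P)$ be the set of $\theta$ such that $|\theta-h/q|\le YP^{-k}$ for some coprime integers $h,q$ with $1\le q\le Y$.

\begin{lemma}\label{lem2}
Let $\sigma=4^{-k}/11$. If $\theta\notin\mathfrak N(Y;P)$, then
\begin{equation}\label{eq3-4}
S(\theta)\ll P\left(Y^{-1/3}+P^{-\sigma}\right).
\end{equation}
Moreover, for every fixed real $u>m$,
\begin{equation}\label{eq3-5}
\int_0^1|S(\theta)|^m\,d\theta\ll P^{m-k+\varepsilon}\qquad\text{and}\qquad\int_0^1|S(\theta)|^u\,d\theta\ll P^{u-k}.
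\end{equation}
\end{lemma}

\begin{proof}
Write $\mathfrak N=\mathfrak N(P^{1/10};P)$. If $\theta=h/q+\beta$ lies on an arc of $\mathfrak N$, then Eq.~\eqref{eq3-1} and Lemma~\ref{lem1} give
\begin{equation}\label{eq3-6}
S(\theta)\ll Pq^{-1/2+\varepsilon}(1+P^k|\beta|)^{-1/3}.
\end{equation}
If $\theta\notin\mathfrak N$, then Dirichlet's theorem provides coprime $h,q$ with $|\theta-h/q|<q^{-2}$ and $P^{1/10}<q\le P^{k-1/10}$. For any such approximation,
$$S(\theta)\ll P^{1+\varepsilon}\left(q^{-1}+P^{-2/5}+qP^{-k}\right)^{4^{-k}}.$$
This is a weakened form of Vinogradov's estimate \cite[Theorem 3.1]{Vaughan} for $k=1$ and of Harman's \cite[Theorem 1]{Harman} for $k\ge2$. Thus $S(\theta)\ll P^{1-\sigma}$ outside $\mathfrak N$. Together with Eq.~\eqref{eq3-6}, this proves Eq.~\eqref{eq3-4}.

Since $m$ is even, the first integral in Eq.~\eqref{eq3-5} is at most $(\log2P)^m$ times the $m$-th moment of $\sum_{n\le2P}e(\theta n^k)$. That moment is $O(P^{m-k+\varepsilon})$, by Hua's lemma \cite[Lemma 2.5]{Vaughan} if $m=2^k$, and by Vinogradov's mean value theorem in its sharp form \cite{BDG,Wooley} if $m=k(k+1)$.

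Let $u>m$ and $k\ge2$. The complement of $\mathfrak N$ contributes
$$\ll P^{(1-\sigma)(u-m)}P^{m-k+\varepsilon}\ll P^{u-k}$$
to the second integral. As $u>4$, Eq.~\eqref{eq3-6} shows that $\mathfrak N$ contributes
$$\ll P^{u-k}\sum_{q\ge1}q^{1-u/2+\varepsilon}\int_0^\infty(1+y)^{-u/3}\,dy\ll P^{u-k}.$$

Finally, let $k=1$ and $u>2$, and take $Y=(\log P)^{3/(u-2)}$. By Eq.~\eqref{eq3-4} and Parseval's identity, the complement of $\mathfrak N(Y;P)$ contributes
$$\ll(PY^{-1/3})^{u-2}P\log P=P^{u-1}.$$
On $\mathfrak N(Y;P)$, which has measure at most $2Y^3/P$ modulo $1$, we have $C(q,h)=\mu(q)$ and therefore
$$S(\theta)\ll P\varphi(q)^{-1}(1+P|\beta|)^{-1}+P(\log P)^{-B}.$$
The series $\sum_q\varphi(q)^{1-u}$ converges, so for large $B$ this set also contributes $O(P^{u-1})$.
\end{proof}

\begin{lemma}\label{lem3}
For $\alpha\in\mathfrak m$ we have $\min_jx_j(\alpha)\ll Q^{-\sigma}$.
\end{lemma}

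\begin{proof}
Suppose that $a_j\alpha\in\mathfrak N(Q^{1/2};P_j)$ for both $j=1$ and $j=2$. By Eq.~\eqref{eq2-1}, there are integers $h_j$ and $1\le q_j\le Q^{1/2}$ with
$$\left|\alpha-\frac{h_j}{a_jq_j}\right|\ll\frac{Q^{1/2}}N\le\frac1{A^2Q^{3/2}}\qquad(j=1,2).$$
If the two fractions were distinct, they would differ by at least $1/(A^2Q)$. Since $Q$ is large, they are equal. Their reduced denominator divides $a_1q_1$ and $a_2q_2$, so it divides $q_1q_2\le Q$, because $(a_1,a_2)=1$. Hence $\alpha\in\mathfrak M$.

For $\alpha\in\mathfrak m$, Eq.~\eqref{eq3-4} therefore applies with $Y=Q^{1/2}$ to one of the first two sums. It remains to note that $P_j\ge Q$ and $\sigma\le1/6$.
\end{proof}

The next lemma takes the place of the usual application of H\"older's inequality.

\begin{lemma}\label{lem4}
Let $1\le n\le s$ and $q=|a_1\cdots a_n|$. Let $g\ge0$ be a bounded measurable function on $\mathbb R/\mathbb Z$. Then for fixed $u>m$,
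$$\int_0^1(x_1\cdots x_n)^{u/n}g\,d\alpha\ll\frac1N\sup_\theta\bigg(\sum_{\ell\bmod q}g\Big(\theta+\frac\ell q\Big)^n\bigg)^{1/n}.$$
For $u=m$ the same bound holds with an extra factor $N^\varepsilon$.
\end{lemma}

\begin{proof}
Denote the supremum by $G$. For $\boldsymbol\ell=(\ell_1,\dots,\ell_n)$ with $\ell_i$ running modulo $|a_i|$, put
$$\alpha_{\boldsymbol\ell}=\alpha+\frac{\ell_1}{a_1}+\cdots+\frac{\ell_n}{a_n}.$$
By the Chinese remainder theorem, $\alpha_{\boldsymbol\ell}$ runs exactly once through the points $\alpha+\ell/q$ modulo $1$. By translation invariance, our integral equals
$$\frac1q\int_0^1\sum_{\boldsymbol\ell}g(\alpha_{\boldsymbol\ell})\prod_{i=1}^nx_i(\alpha_{\boldsymbol\ell})^{u/n}\,d\alpha.$$
The function $x_i$ has period $1/|a_i|$, so $x_i(\alpha_{\boldsymbol\ell})$ does not depend on $\ell_i$. Let $G_i(\alpha)$ be the sum of $x_i(\alpha_{\boldsymbol\ell})^u$ over the other $n-1$ coordinates. We claim that
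\begin{equation}\label{eq3-7}
\sum_{\boldsymbol\ell}g(\alpha_{\boldsymbol\ell})\prod_{i=1}^nx_i(\alpha_{\boldsymbol\ell})^{u/n}\le G\prod_{i=1}^nG_i(\alpha)^{1/n}.
\end{equation}
This is clear for $n=1$. For $n\ge2$ we use the Loomis--Whitney inequality in its functional form: if $f_i\ge0$ does not depend on $\ell_i$, then
$$\sum_{\boldsymbol\ell}\prod_{i=1}^nf_i\le\prod_{i=1}^n\bigg(\sum_{(\ell_j)_{j\ne i}}f_i^{\,n-1}\bigg)^{1/(n-1)}.$$
Remove $g$ by H\"older's inequality with exponents $n$ and $n/(n-1)$, and take $f_i=x_i(\alpha_{\boldsymbol\ell})^{u/(n-1)}$. This gives Eq.~\eqref{eq3-7}.

For $u>m$, Eqs.~\eqref{eq3-5} and \eqref{eq2-1} yield
$$\int_0^1G_i(\alpha)\,d\alpha=\frac q{|a_i|}\int_0^1x_i(\alpha)^u\,d\alpha\ll\frac q{|a_i|P_i^k}\ll\frac qN.$$
For $u=m$ there is an extra factor $N^\varepsilon$. We integrate Eq.~\eqref{eq3-7} and apply H\"older's inequality once more to finish the proof.
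\end{proof}

The last lemma is needed only in range (II). It shows that the mean square of $S$ on a coset of $q^{-1}\mathbb Z/\mathbb Z$ is small for all but a few translates of that coset by multiples of $1/a$.

\begin{lemma}\label{lem5}
Let $k\ge2$, let $q,a\le P$ be coprime positive integers, and put
$$V(\theta)=\frac1{P^2}\sum_{\ell\bmod q}\left|S\Big(\theta+\frac\ell q\Big)\right|^2.$$
There is a function $U\ge0$ of period $1$ such that for all $\theta$,
$$V(\theta)\ll P^\varepsilon\Big(\frac qP+U(\theta)\Big)\qquad\text{and}\qquad\sum_{\ell\bmod a}U\Big(\theta+\frac\ell a\Big)^{2k}\ll P^\varepsilon.$$
In particular, $V(\theta)\ll P^\varepsilon$.
\end{lemma}

\begin{proof}
A reduced class modulo $q$ has $O(q^\varepsilon)$ $k$-th roots. By orthogonality and Cauchy's inequality,
\begin{align*}
V(\theta)&=\frac q{P^2}\sum_{c\bmod q}\bigg|\sum_{\substack{P<p\le2P\\p^k\equiv c\ (q)}}(\log p)e(\theta p^k)\bigg|^2\\
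&\ll\frac{q^{1+\varepsilon}}{P^2}\sum_{c\bmod q}\bigg|\sum_{\substack{P<p\le2P\\p\equiv c\ (q)}}(\log p)e(\theta p^k)\bigg|^2.
\end{align*}
Put $H=P/q$ and $\Delta_h(y)=(y+qh)^k-y^k$. Let
$$T_h(\theta)=\sum_p(\log p)\log(p+qh)\,e(\theta\Delta_h(p)),$$
where $p$ and $p+qh$ are both primes in $(P,2P]$. The last sum over $c$ equals $\sum_{|h|\le H}T_h(\theta)$. Since $T_0\ll P\log P$ and $T_{-h}=\overline{T_h}$, the first assertion holds with
$$U(\theta)=\frac1{HP}\sum_{1\le h\le H}|T_h(\theta)|.$$

Fix $h\ge1$. Expand $|T_h(\theta+\ell/a)|^{2k}$ and sum over $\ell$ modulo $a$. The result is at most $a(\log2P)^{4k}$ times the number of integer solutions $y_i\in(P,2P]$ of
$$\Delta_h(y_1)+\cdots+\Delta_h(y_k)\equiv\Delta_h(y_{k+1})+\cdots+\Delta_h(y_{2k})\pmod a.$$
Each class modulo $a$ meets $(P,2P]$ in at most $2P/a$ integers. Hence
$$\sum_{\ell\bmod a}\left|T_h\Big(\theta+\frac\ell a\Big)\right|^{2k}\ll P^{2k+\varepsilon}\sum_{\ell\bmod a}\bigg|\frac1a\sum_{y\bmod a}e\Big(\frac{\ell\Delta_h(y)}a\Big)\bigg|^{2k}.$$
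Let $d$ be the greatest common divisor of $a$ and the coefficients of $y,\dots,y^{k-1}$ in $\ell\Delta_h(y)$. The last of these coefficients is $\ell kqh$, and $(q,a)=1$, so $d\le(a,\ell kh)$. By Hua's estimate for complete sums \cite[Theorem 7.1]{Vaughan}, the average over $y$ is $\ll(a/d)^{-1/(k-1)+\varepsilon}\ll(a/d)^{-1/k}$. With $a'=a/(a,kh)$, the sum over $\ell$ on the right is therefore
$$\ll\sum_{\ell\bmod a}\frac{(a,\ell kh)^2}{a^2}=(a,kh)\sum_{d\mid a'}\frac{\varphi(d)}{d^2}\le(a,kh)\tau(a).$$
By H\"older's inequality we conclude that
$$\sum_{\ell\bmod a}U\Big(\theta+\frac\ell a\Big)^{2k}\ll\frac{P^\varepsilon\tau(a)}H\sum_{1\le h\le H}(a,kh)\ll P^\varepsilon\tau(a)^2,$$
and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
Our hypotheses are symmetric in the indices. So it is enough to integrate $x_1\cdots x_s$ over the set $\mathfrak m'$ of those $\alpha\in\mathfrak m$ for which
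$$x_1(\alpha)\ge x_2(\alpha)\ge\cdots\ge x_s(\alpha).$$
On $\mathfrak m'$ we have $x_s\ll Q^{-\sigma}$ by Lemma~\ref{lem3}, and $x_j\le(x_1\cdots x_n)^{1/n}$ whenever $j>n$.

\emph{Range} (I). The definition of $r$ gives $sr\ge m(r+1)+1$ and $r+1\le m/2+2<s$. Put
$$\vartheta=\frac1{2r}\qquad\text{and}\qquad u=\frac{(s-\vartheta)r}{r+1}>m.$$
Then on $\mathfrak m'$,
$$x_1\cdots x_s\le(x_1\cdots x_{r+1})^{u/r}x_s^{\vartheta}\ll Q^{-\sigma\vartheta}(x_1\cdots x_r)^{u/r}x_{r+1}^{u/r}.$$
We apply Lemma~\ref{lem4} with $n=r$ and $g=x_{r+1}^{u/r}$. Write $q=|a_1\cdots a_r|$, $P=P_{r+1}$ and $S=S(\,\cdot\,;P)$. Every continuously differentiable function $f\ge0$ of period $1$ satisfies
$$\sum_{\ell\bmod q}f\Big(\theta+\frac\ell q\Big)\le q\int_0^1f+\int_0^1|f'|.$$
For $f=|S|^u$, the inequalities of H\"older and Bernstein give
$$\int_0^1|f'|\le u\|S\|_u^{u-1}\|S'\|_u\ll P^k\|S\|_u^u.$$
Since $(a_{r+1},q)=1$, we deduce from Eqs.~\eqref{eq3-5} and \eqref{eq2-1} that
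\begin{align*}
\sum_{\ell\bmod q}g\Big(\theta+\frac\ell q\Big)^r&=\frac1{P^u}\sum_{\ell\bmod q}\left|S\Big(a_{r+1}\theta+\frac\ell q\Big)\right|^u\\
&\ll\frac{q+P^k}{P^k}\ll\frac{A^{r+1}}N+1\ll1.
\end{align*}
Thus the integral over $\mathfrak m'$ is $O(N^{-1}Q^{-\sigma\vartheta})$.

\emph{Range} (II). Here $Q=N^\delta$ and $4\le m<s$. On $\mathfrak m'$ we have $x_1\cdots x_s\ll x_1\cdots x_mx_s$, and so
\begin{equation}\label{eq3-8}
x_1\cdots x_s\ll(x_1x_2)^{m/2}x_s\qquad\text{and}\qquad x_1\cdots x_s\ll(x_1x_2x_3)^{m/3}x_s.
\end{equation}
Since $P_s\gg(N/A)^{1/k}$ and $N\ge A^{2k+1+\eta}$, there is $\rho=\rho(k,\eta)>0$ such that $P_s\ge A^2N^\rho$. We may therefore use Lemma~\ref{lem5} with $P=P_s$, $q=|a_1a_2|$ and $a=|a_3|$, and we have $q/P\le N^{-\rho}$. As $(a_s,q)=1$,
$$\sum_{\ell\bmod q}x_s\Big(\alpha+\frac\ell q\Big)^2=V(a_s\alpha).$$
Put
$$\nu=\min\left\{\frac\rho2,\frac{\delta\sigma}{4k}\right\}\qquad\text{and}\qquad\mathcal E=\{\alpha:V(a_s\alpha)>N^{-\nu}\}.$$
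The set $\mathcal E$ is invariant under translation by $1/q$.

First take $g=x_s(1-\mathbf 1_{\mathcal E})$. Then $\sum_{\ell\bmod q}g(\theta+\ell/q)^2\le N^{-\nu}$ for all $\theta$. The first bound in Eq.~\eqref{eq3-8} and Lemma~\ref{lem4} with $n=2$ and $u=m$ give
\begin{equation}\label{eq3-9}
\int_{\mathfrak m'\setminus\mathcal E}x_1\cdots x_s\,d\alpha\ll N^{-1-\nu/2+\varepsilon}.
\end{equation}

Next take $g=x_s^{2/3}\mathbf 1_{\mathcal E}$. For $\alpha\in\mathcal E$, Lemma~\ref{lem5} shows that $U(a_s\alpha)\gg N^{-\nu-\varepsilon}$, because $\nu\le\rho/2$. As $(a_s,a)=1$, the same lemma implies that for any $\theta$, only $O(N^{2k\nu+\varepsilon})$ of the points $\theta+\ell/a$ lie in $\mathcal E$. Using $(q,a)=1$ and $V\ll N^\varepsilon$, we find that
$$\sum_{\ell\bmod qa}g\Big(\theta+\frac\ell{qa}\Big)^3=\sum_{\substack{\ell\bmod a\\\theta+\ell/a\in\mathcal E}}V\Big(a_s\Big(\theta+\frac\ell a\Big)\Big)\ll N^{2k\nu+\varepsilon}.$$
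On $\mathfrak m'\cap\mathcal E$ we have $x_s\ll Q^{-\sigma/3}g$. The second bound in Eq.~\eqref{eq3-8} and Lemma~\ref{lem4} with $n=3$ and $u=m$ now give
\begin{equation}\label{eq3-10}
\int_{\mathfrak m'\cap\mathcal E}x_1\cdots x_s\,d\alpha\ll N^{-1-\delta\sigma/3+2k\nu/3+\varepsilon}\le N^{-1-\delta\sigma/6+\varepsilon}.
\end{equation}
Eqs.~\eqref{eq3-9} and \eqref{eq3-10} prove the proposition in range (II).
\end{proof}

\section{Evaluation of the major arcs}
We now extract the main term.

\begin{proposition}\label{prop2}
We have
$$\int_{\mathfrak M}F(\alpha)e(-b\alpha)\,d\alpha=\mathfrak S\mathfrak J+O\left(\mathbf PN^{-1}\big(Q^{-1/4}+L^{-2}\big)\right).$$
Here $\mathfrak J\asymp\mathbf P/N$, while $\mathfrak S\gg1$ in range \emph{(I)} and $\mathfrak S\gg L^{-1}$ in range \emph{(II)}.
\end{proposition}

Let $\mathfrak S(Q)$ be the part of the series $\mathfrak S$ with $q\le Q$, and let $\mathfrak J(Q)$ be the part of the integral $\mathfrak J$ with $|\beta|\le Q/N$. Put $D=|a_1\cdots a_s|$. By pairwise coprimality, $\prod_j(q,a_j)=(q,D)$. Also $q/\varphi(q)\le2^{\omega(q)}$. So Eq.~\eqref{eq3-2} shows that for any characters $\chi_1,\dots,\chi_s$ modulo $q$,
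\begin{equation}\label{eq4-1}
\frac1{\varphi(q)^s}\sum_{\substack{1\le h\le q\\(h,q)=1}}\prod_{j=1}^s|C(\chi_j,a_jh)|\ll w(q):=(2k)^{s\omega(q)}q^{1-s/2}(q,D)^{1/2}.
\end{equation}

\begin{lemma}\label{lem6}
We have
$$\int_{\mathfrak M}F(\alpha)e(-b\alpha)\,d\alpha=\mathfrak S(Q)\mathfrak J(Q)+O\left(\mathbf PN^{-1}L^{-2}\right).$$
\end{lemma}

\begin{proof}
Let $\alpha=h/q+\beta\in\mathfrak M$. By Eq.~\eqref{eq2-1} and the choice of $\delta$, we have $q\le P_j^{1/10}$ and $|a_j\beta|\le P_j^{1/10-k}$. Expand each factor $S(a_jh/q+a_j\beta;P_j)$ by Eq.~\eqref{eq3-1}, writing $W_j$ for the function $W$ formed with $P=P_j$. The product of the $s$ leading terms contributes exactly $\mathfrak S(Q)\mathfrak J(Q)$.

In any other product, the indices $j$ in some nonempty set $J$ carry a factor $W_j(a_j\beta,\chi_j)$, where $\chi_j$ is primitive of conductor $d_j\mid q$. Fix these characters and let $d$ be the least common multiple of the $d_j$. Since $s\ge5$, we have $w(q)\le(2k)^{s\omega(q)}/q$, and hence
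$$\sum_{\substack{q\le Q\\d\mid q}}w(q)\ll d^{-1/2}L^c\le L^c\prod_{j\in J}d_j^{-1/(2s)}$$
with $c=c(k,s)$. By Eq.~\eqref{eq4-1}, the total contribution of the set $J$ is
$$\ll L^c\int_{-Q/N}^{Q/N}\prod_{j\notin J}|v(a_j\beta;P_j)|\prod_{j\in J}\bigg(\sum_{d_j\le Q}d_j^{-1/(2s)}\sideset{}{^*}\sum_{\chi\bmod d_j}|W_j(a_j\beta,\chi)|\bigg)d\beta.$$
By Eqs.~\eqref{eq3-3} and \eqref{eq2-1}, with $B=c+2$, this is
\[\ll\mathbf PL^{-2}\int_{-\infty}^\infty(1+N|\beta|)^{-s/3}\,d\beta\ll\mathbf PN^{-1}L^{-2}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem7}
For every prime $p$, the congruence
$$a_1y_1^k+\cdots+a_sy_s^k\equiv b\pmod{p^\gamma}$$
has a solution with $p\nmid y_1\cdots y_s$.
\end{lemma}

\begin{proof}
If $(p-1)\mid k$, then by Eq.~\eqref{eq1-2} we may take all $y_j=1$. Otherwise $p$ is odd, and the $k$-th powers of units modulo $p^\gamma=p^{t+1}$ form a group $\mathcal U$ of order $n=(p-1)/d\ge2$, where $d=(k,p-1)$. As $p\nmid n$, the elements of $\mathcal U$ are distinct modulo $p$.

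At least $s-1\ge m$ of the coefficients are prime to $p$. By the Cauchy--Davenport--Chowla theorem \cite[Lemma 2.14]{Vaughan}, the sum of the corresponding sets $a_j\mathcal U$ contains at least $\min\{p^\gamma,m(n-1)+1\}$ classes. It is thus enough to check that $p^\gamma-1\le m(n-1)$.

If $t=0$, then $p-1=nd\le2k(n-1)$, and $2k\le m$. If $t\ge1$, then $k\ge3$ and $p^td\mid k$, so
$$p^\gamma=p^t(nd+1)\le k(n+1)\le3k(n-1).$$
This suffices for $k\ge4$, since then $3k\le m$. For $k=3$ we have $p=3$, $n=2$ and $p^\gamma-1=8=m$.
\end{proof}

\begin{lemma}\label{lem8}
The series $\mathfrak S$ converges absolutely. If $(k,s)\ne(2,5)$, then
$$\mathfrak S\asymp1\qquad\text{and}\qquad\mathfrak S-\mathfrak S(Q)\ll Q^{-1/3}.$$
If $(k,s)=(2,5)$, then
$$L^{-1}\ll\mathfrak S\ll N^\varepsilon\qquad\text{and}\qquad\mathfrak S-\mathfrak S(Q)\ll Q^{-1/3}N^\varepsilon.$$
\end{lemma}

\begin{proof}
For $s\ge6$, Eq.~\eqref{eq4-1} gives $\mathcal A(q)\ll q^{-3/2+\varepsilon}$. The same bound holds for $(k,s)=(1,5)$, since the Ramanujan sum satisfies $|C(q,h)|\le(q,h)$. The only other possibility is $(k,s)=(2,5)$. Then $\mathcal A(q)\ll q^{-3/2+\varepsilon}(q,D)^{1/2}$, so that
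$$\sum_{q\ge1}q^{1/3}|\mathcal A(q)|\ll\sum_{d\mid D}d^{1/2}\sum_{\substack{q\ge1\\ d\mid q}}q^{-7/6+\varepsilon}\ll\tau(D)\ll N^\varepsilon.$$
This proves the convergence and all the upper bounds.

The function $\mathcal A(q)$ is multiplicative. Hence $\mathfrak S=\prod_p\mathfrak S_p$, where
$$\mathfrak S_p=\sum_{i\ge0}\mathcal A(p^i)=\lim_{i\to\infty}\frac{p^iM(p^i)}{\varphi(p^i)^s}$$
and $M(p^i)$ counts the solutions in units of $\sum a_jy_j^k\equiv b\pmod{p^i}$. A unit which is a $k$-th power modulo $p^\gamma$ is a $k$-th power modulo every power of $p$ (see \cite[Lemma 2.13]{Vaughan}). Start from the solution in Lemma~\ref{lem7} and choose $j$ with $p\nmid a_j$. We may lift the other variables arbitrarily and then solve for $y_j$. Thus $M(p^i)\ge p^{(i-\gamma)(s-1)}$ for $i\ge\gamma$, and $\mathfrak S_p\ge p^{-\gamma(s-1)}$. We use this for the primes below a suitable constant.

For the larger primes, the bounds above give $\mathfrak S_p=1+O(p^{-4/3})$ unless $(k,s)=(2,5)$ and $p\mid D$. In that case Eq.~\eqref{eq4-1} gives $\mathfrak S_p=1+O(1/p)$. So $\mathfrak S\gg1$ for $(k,s)\ne(2,5)$. For $(k,s)=(2,5)$ we get $\mathfrak S\gg(\varphi(D)/D)^c$ with an absolute constant $c$, and $D/\varphi(D)\ll\log L$.
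\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
The integrand in Eq.~\eqref{eq2-4} is $O(\mathbf P(1+N|\beta|)^{-s})$. Hence
$$\mathfrak J(Q),\ \mathfrak J\ll\mathbf P/N\qquad\text{and}\qquad\mathfrak J-\mathfrak J(Q)\ll\mathbf PN^{-1}Q^{-4}.$$
Substituting $z=a_jy^k$, we see that $v(a_j\beta;P_j)=\int\phi_j(z)e(\beta z)\,dz$, where $\phi_j(z)\asymp P_j/N$ between $(2/3)^kz_j$ and $(4/3)^kz_j$, and $\phi_j(z)=0$ elsewhere. This interval contains $(z_j-N/3,z_j+N/3)$. Since $z_1+\cdots+z_s=b$, Fourier inversion gives
$$\mathfrak J=(\phi_1*\cdots*\phi_s)(b)\gg N^{s-1}\prod_{j=1}^s\frac{P_j}N=\frac{\mathbf P}N.$$
The pair $(k,s)=(2,5)$ occurs only in range (II), where $Q=N^\delta$. The proposition now follows from Lemmas~\ref{lem6} and \ref{lem8}.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} and Corollary \ref{cor1}}
\begin{proof}[Proof of Theorem \ref{thm3}]
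Inserting Propositions~\ref{prop1} and \ref{prop2} into Eq.~\eqref{eq2-2}, we obtain
$$R=\mathfrak S\mathfrak J+O\left(\mathfrak J\big(Q^{-\kappa}+Q^{-1/4}+L^{-2}\big)\right).$$
Both $Q$ and $L$ tend to infinity with $N/A^2$. In range (I) we have $\mathfrak S\gg1$. In range (II) we have $\mathfrak S\gg L^{-1}$ and $Q=N^\delta$. In either case the error term is $o(\mathfrak S\mathfrak J)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Put $E=r+1$ in range (I) and $E=2k+1+\eta$ in range (II). By Theorem~\ref{thm3}, there is a constant $C_0\ge2$ such that $R>0$ whenever Eqs.~\eqref{eq1-2} and \eqref{eq1-3} hold with $N\ge C_0A^E$.

If all $a_j$ are positive and $b\ge sC_0A^E$, take $z_j=N=b/s$. If exactly $n$ of the $a_j$ are positive, with $1\le n\le s-1$, take $N=|b|+C_0A^E$ and
$$z_j=\frac{sN+b}n\quad(a_j>0),\qquad z_j=-\frac{sN}{s-n}\quad(a_j<0).$$
In both cases Eq.~\eqref{eq1-3} holds, and we obtain a prime solution with $|a_j|p_j^k\ll N$. So $E$ is admissible, which proves Theorem~\ref{thm2}. If $s\ge2m+1$, then $s\ge\max\{5,m+2\}$ and $r=1$, so the exponent $2$ is admissible.

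It remains to show that $2$ cannot be lowered. Let $M=s!\,K$, let $T$ be a large integer, and put
$$c_j=1+M(T+j)\qquad(1\le j\le s).$$
A prime dividing two of these numbers would divide $M(i-j)$ for some $0<i-j<s$, and hence $M$, which is impossible. So the $c_j$ are pairwise coprime, and $A=c_s\asymp T$.

For (i), take $a_j=c_j$. If $y_1,\dots,y_s$ are nonnegative integers with sum $y$, then $yc_1\le\sum c_jy_j\le yc_s$. Thus no integer in the open interval $(y_0c_s,(y_0+1)c_1)$ is represented, where $y_0=\lfloor T/(2s)\rfloor$. This interval has length
$$c_1-y_0M(s-1)\ge MT/2>K.$$
It therefore contains an integer $b$ satisfying Eq.~\eqref{eq1-2}, and $b\gg A^2$.

For (ii), take $a_j=\epsilon_jc_j$ with signs $\epsilon_j=\pm1$ not all equal, and choose $1\le b\le K$ satisfying Eq.~\eqref{eq1-2}. Any solution of Eq.~\eqref{eq1-1} has
$$(1+MT)\sum_{j=1}^s\epsilon_jp_j^k+M\sum_{j=1}^s\epsilon_jjp_j^k=b.$$
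The first sum is nonzero, since $M\nmid b$. Hence the second has absolute value at least $T-1$. It follows that $\max p_j^k\gg A$ and $\max|a_j|p_j^k\gg A^2$, while $b$ stays bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply Theorem~\ref{thm2} with $k=2$ and $s=5$, noting that $m=4$ and $K=24$.
\end{proof}

\end{document}
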